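\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{ThmA}{Theorem~\ref{thm:cusp}}
\newtheorem*{ThmB}{Theorem~\ref{thm:main}}
\newtheorem*{CorC}{Corollary~\ref{cor:one}}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
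\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfi}{\boldsymbol{i}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\tp}{{}^t}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Kl}{Kl}

\begin{document}
\title[The complete pullback formula on $\U_{n,n}$]
{The complete pullback formula for holomorphic hermitian Eisenstein series on $\U_{n,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We decompose the vector-valued pullback of a holomorphic hermitian Eisenstein series over a CM field into products of Klingen--Eisenstein series, including all non-cuspidal terms. The level and the weight are arbitrary. The formula keeps Garrett's classical shape when the weight exceeds the degree, which is half the bound for absolute convergence, and we determine the corrections in all smaller weights. We also evaluate the archimedean factor of Takeda's pullback formula for every complex $s$, and remove the restrictions on the degrees, the level and the weight from that formula.
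\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Garrett \cite{Ga} proved that a holomorphic Siegel Eisenstein series of degree $n=n_1+n_2$, restricted to a product of half-spaces of degrees $n_1\ge n_2$, is a sum over $0\le r\le n_2$ of products of two Klingen--Eisenstein series attached to cusp forms of degree $r$. B\"ocherer \cite{Bo} expressed the coefficients by standard $L$-values, and differential operators give vector-valued versions (e.g.\ \cite{BSY}, \cite{Ko}, \cite{Ib22}). The derivation rearranges the series, so it needs absolute convergence. In smaller weight the Klingen--Eisenstein series may fail to be holomorphic modular forms, and a formula ``of weak type'' is used instead in \cite[\S5]{ACIKY}.

For unitary groups, Shimura \cite{Sh97,Sh00} computed the pairing of the pullback with a cusp form of degree $n_2$. This pairing sees only the term $r=n_2$. Takeda \cite{T1} treated vector-valued forms, assuming that the weight is at least $n$, that $\operatorname{Re}(s)>n$, and that either $n_1=n_2$ or the level is one. His formula contains an unevaluated archimedean integral. He evaluated it at the holomorphic point in \cite{T2}, and applied the result to congruences of Klingen--Eisenstein series of level one over $\Q$ in \cite{T3}. In \cite{T4} he allowed $n_1>n_2$ for unramified characters and levels prime to $2$ and to the discriminant, again in weight at least $n$.

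Our aim is to determine all the terms, in every weight and level.

Let $K/K^+$ be a CM extension, and let $\bfa$ be the set of infinite places of $K^+$, identified with a CM type. Fix positive integers $\kappa_v$ and partitions $k_v,l_v$ of length at most $n_2$, for $v\in\bfa$. Hecke characters $\chi$ of $K$ will always satisfy $\chi_\infty(x)=\prod_v(x_v/|x_v|)^{\kappa_v}$. Let $\DD$ be the differential operator from weight $\det^\kappa$ to weight $\rho'_{n_1}\otimes\rho_{n_2}$, normalized as in Section~\ref{sec:diff}. With $a_v=s+\kappa_v/2$ and $(x)_k=\prod_i\prod_{j=1}^{k_i}(x-i+j)$, define
\begin{equation}\label{eq:c}
c_r(s)=\prod_{v\in\bfa}c_{r,v}(s),\qquad
c_{r,v}(s)=\frac{2^{r(r+1-2s)}\pi^{r^2}}{(-2)^{|k_v|+|l_v|}}\cdot
\frac{(a_v-r)_{k_v}\,(a_v-r)_{l_v}}{\prod_{i,j=1}^r(a_v+1-i-j)}.
\end{equation}
For a Hecke eigenform $f$ of degree $r$, let
\[
D(s,f;\chi)=L(s-r+\tfrac12,f\otimes\chi,\mathrm{St})\prod_{i=0}^{2r-1}L_{K^+}(2s-i,\chi\chi_K^i)^{-1},
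\]
where $\chi_K$ is the quadratic character of $K/K^+$. We write $D_v$ for its Euler factors and $D_S$ for their product outside $S$.

The first theorem concerns the series $E^\theta_{n,\kappa}$ of \cite{T1}, which is $E_n(s,\phi^\theta)$ in our notation. The Klingen--Eisenstein series $[f]_r^n$ and the involution $f\mapsto f^\dagger$ are defined in Sections~\ref{sec:eis} and~\ref{sec:pull}. For the pairing, the involution and the volume factor we follow \cite{T4} rather than \cite{T1}.

\begin{ThmA}
Let $n_1\ge n_2=r$. Let $\fn$ be any level divisible by the conductor of $\chi$, and $S$ the set of its prime divisors. For every cuspidal Hecke eigenform $f$ of weight $\rho_r$ and level $\fn$,
\[
\bigl(\DD E_n(s,\phi^\theta),f\bigr)=\frac{c_r(s)\,D_S(s,f;\chi)}{[\cK_{r,0}:\cK_{r,0}(\fn)]}\,[f^\dagger]_r^{n_1}(s)
\]
as meromorphic functions of $s\in\C$.
\end{ThmA}

Now let $\kappa_v=\mu$ for all $v$, and let $\phi$ be an arbitrary section at the finite places. We call $E_n(\mu/2,\phi)$ a \emph{holomorphic Eisenstein series} if it is finite and is a holomorphic modular form. By a theorem of Shimura this is automatic for $\mu\ge n$, unless $K^+=\Q$ and $\mu=n+1$. For Siegel--Weil sections of definite hermitian spaces it holds for every $\mu\ge1$. Absolute convergence requires $\mu>2n$.

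In the main theorem, $\cZ_r(s,\phi)$ is the explicit sum \eqref{eq:Z} over cusp forms of degree $r$. Its coefficients are $c_r(s)D_S(s,f;\chi)$ times local integrals at $S$. The map $\Kl$ is a canonical partial inverse of the Siegel operator (Definition~\ref{def:Kl}).

\begin{ThmB}
Let $F=E_n(\mu/2,\phi)$ be a holomorphic Eisenstein series of any weight $\mu\ge1$ and any level. Let $\psi$ be the section given by its constant Fourier coefficient. Then
\[
\DD F=\sum_{\substack{0\le r\le n_2\\2r<\mu}}(\Kl\otimes\Kl)\,\cZ_r(\mu/2,\psi)
+\sum_{\substack{0\le r\le n_2\\2r\ge\mu}}(\Kl\otimes\Kl)\,\cZ_r(\mu/2,\phi).
\]
The $r$-th term is a finite sum of products of values at $s=\mu/2$ of Klingen--Eisenstein series attached to cusp forms of degree $r$. If $\mu>n$, then $\psi$ may be replaced by $\phi$.
\end{ThmB}

At level one this becomes a closed formula. Put $e_j=1$ for $j<\mu$ and $e_j=2$ for $j\ge\mu$, and put $\chi'(x)=\chi(\bar x)^{-1}$.

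\begin{CorC}
Suppose that the Eisenstein series $F$ of level one, weight $\mu$ and character $\chi$ is holomorphic and non-zero. If $\mu=n$, suppose that $\chi'=\chi$. Then
\[
\DD F=\sum_{r=0}^{n_2}\frac{e_n\,e_{2r}}{e_{n_1+r}\,e_{n_2+r}}
\sum_{f:\ \Lambda(f)\ne0}\Lambda(f)\;[f^\dagger]_r^{n_1}(\mu/2)\otimes[f]_r^{n_2}(\mu/2).
\]
Here $f$ runs over an orthonormal Hecke eigenbasis of the cusp forms of degree $r$, weight $\rho_r$ and level one, and $\Lambda(f)=c_r(s)D(s,f;\chi)|_{s=\mu/2}$. Every $\Lambda(f)$ is finite. Every Klingen--Eisenstein series that occurs is finite at $\mu/2$ and is a holomorphic modular form.
\end{CorC}

The factor in front of the inner sum is $1$ when $\mu>n$. This bound is sharp, because for $\mu=n$ the factor is $2$ for all $r<n_2$.

The proof does not rearrange a divergent series. A modular form is determined by the cuspidal parts of its images under the Siegel operators, a principle which goes back to Maass and Klingen \cite{Kl}. We compute these images for $F$ by comparing exponents in constant terms, as Kudla and Rallis \cite{KR} did for the Siegel--Weil formula. This reduces each term to the cuspidal formula in lower degree. For Siegel modular forms of small weight, compare \cite{We} and \cite[\S5]{ACIKY}. The archimedean integral is transferred to the compact group $\U(2r)$ and becomes a quotient of two Weyl dimensions. Dimension formulas play a similar role in the work of Eischen and Liu \cite{EL} on doubling integrals at critical points.

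Section~2 fixes the notation for modular forms and studies the Siegel operator. Section~3 constructs $\DD$. Section~4 computes the Siegel operator on holomorphic Eisenstein series. Section~5 contains the local computations and the proofs of the three results above.

\textbf{Notation.}
We write $A^*=\tp\bar A$, and $1_n$ for the identity matrix. For a matrix variable $U$ we put $\partial_U=(\partial/\partial U_{ji})_{i,j}$, so that $P(\partial_U)e^{\tr(TU)}=P(T)e^{\tr(TU)}$. For a partition $k$ we put $|k|=\sum_ik_i$, and we realize the Schur functor $S_k(\C^n)$ in $(\C^n)^{\otimes|k|}$. It inherits a real structure and a bilinear form, and $S_k(\tp A)=\tp S_k(A)$ for rectangular $A$. Right translation is denoted by $R$. Compact real Lie groups have volume one.

\section{Hermitian Modular Forms}
\subsection{Forms on Adele Groups}
Let $\U_n$ be the unitary group over $K^+$ of $\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$. Its rational, local, adelic, finite adelic and archimedean points are denoted by $G_n$, $G_{n,v}$, $G_{n,\A}$, $G_{n,0}$ and $G_{n,\infty}$. Let $\cK_{n,0}=\prod_v\cK_{n,v}$ be the group of integral points of $G_{n,0}$, and $\cK_{n,0}(\fn)=\prod_v\cK_{n,v}(\fn)$ its principal congruence subgroup modulo an ideal $\fn$ of $K^+$.

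The group $G_{n,\infty}$ acts on $\mathfrak H_n^\bfa$, where $\mathfrak H_n=\{X+\ii Y\mid X=X^*,\ Y=Y^*>0\}$. Let $\cK_{n,\infty}$ be the stabilizer of $\bfi=\ii\,1_n$. For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in G_{n,\infty}$ put $M(g)=(C\bfi+D,\bar C\bfi+\bar D)$. Haar measures give volume one to the $\cK_{n,v}$ and induce $\det(Y)^{-2n}dX\,dY$ on $\mathfrak H_n$. Here the coordinates of a hermitian matrix are its diagonal entries and the real and imaginary parts of the entries above the diagonal.

Let $(\rho,V)$ be an algebraic representation of $\prod_{v\in\bfa}\GL_n(\C)^2$, possibly reducible. The space $\cM_n(\rho)$ consists of the functions $f:G_n\backslash G_{n,\A}\to V$ which are right invariant under some $\cK_{n,0}(\fn)$ and have an expansion
\[
f(gx)=\rho(M(g))^{-1}\sum_{T\ge0}a_f(T,x)\exp\Bigl(2\pi\ii\sum_{v\in\bfa}\tr(T_v\,g_v\langle\bfi\rangle)\Bigr)
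\qquad(g\in G_{n,\infty},\ x\in G_{n,0}),
\]
where $T$ runs over the semi-definite hermitian matrices in $M_n(K)$. The space $\cS_n(\rho)$ of cusp forms is defined by $a_f(T,x)=0$ for $\det T=0$. Its subspace of level $\fn$ is $\cS_n(\rho,\fn)$. Forms of a fixed level form a finite-dimensional space. The Petersson product $(f,h)=\int_{G_n\backslash G_{n,\A}}\tp f\,\bar h\,dg$ therefore gives an orthogonal projection $\cM_n(\rho)\to\cS_n(\rho)$. For $n=0$ both spaces are $V$.

\subsection{The Siegel Operator}
Let $I\subset\{1,\dots,n\}$ have $r$ elements. Let $\rP_I$ be the stabilizer of the span of the $j$-th coordinate vectors with $j\le n$, $j\notin I$, and let $\rN_I$ be its unipotent radical. The Levi factors are given by $t_I:\GL_{n-r}(K)\to\rP_I$ and $\sigma_I:G_r\to\rP_I$. When $I$ consists of the last $r$ indices, we use the subscript $n,r$. Thus $\rP_{n,0}$ is the Siegel parabolic subgroup and $t_{n,0}(A)=\diag(A,A^{*-1})$.

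For $f\in\cM_n(\rho)$ and $x\in G_{n,0}$, let $\Phi_If(x)$ be the modular form of degree $r$ with Fourier coefficients
\[
(T,h)\longmapsto a_f(T^I,\sigma_I(h)x).
\]
Here $T^I$ has $T$ in the rows and columns $I$ and zero elsewhere. The weight is the restriction of $\rho$. These operators are transitive. We write $\Phi_r$ when $I$ consists of the last $r$ indices, and $\cC_rf(x)$ for the cuspidal projection of $\Phi_rf(x)$.

\begin{lem}\label{lem:inj}
If $\cC_jf=0$ for all $j<r$, then $\Phi_rf=\cC_rf$. In particular, $\bigoplus_{r=0}^n\cC_r$ is injective.
\end{lem}
\begin{proof}
The case $r=0$ is trivial. For $r>0$, induction gives $\Phi_{r-1}f=0$. A singular hermitian matrix is $\GL_r(K)$-equivalent to one whose first row and column vanish. Hence every $\Phi_rf(x)$ is a cusp form.
\end{proof}

\begin{dfn}\label{def:Kl}
Let $\cM_n^{(r)}(\rho)=\bigcap_{j\ne r}\ker\cC_j$. On this space $\Phi_r=\cC_r$ is injective. We denote its inverse, defined on $\Phi_r\cM_n^{(r)}(\rho)$, by $\Kl$.
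\end{dfn}

\begin{lem}\label{lem:tensor}
Let $H\in\cM_{n_1}(\rho')\otimes\cM_{n_2}(\rho)$ satisfy $(\cC_i\otimes\cC_j)H=0$ for $i\ne j$. Then $(\cC_r\otimes\cC_r)H$ lies in the domain of $\Kl\otimes\Kl$, and
\[
H=\sum_r(\Kl\otimes\Kl)(\cC_r\otimes\cC_r)H.
\]
\end{lem}
\begin{proof}
The tensor $(1\otimes\cC_r)H$ is killed by $\cC_i\otimes1$ for all $i\ne r$. So $(\cC_r\otimes\cC_r)H$ lies in $\cC_r\cM_{n_1}^{(r)}\otimes\cC_r\cM_{n_2}$. By symmetry it lies in $\cC_r\cM_{n_1}\otimes\cC_r\cM_{n_2}^{(r)}$. The intersection of these spaces is $\cC_r\cM_{n_1}^{(r)}\otimes\cC_r\cM_{n_2}^{(r)}$. The two sides of the formula have the same image under every $\cC_i\otimes\cC_j$, so they agree by Lemma~\ref{lem:inj}.
\end{proof}

\section{Differential Operators}\label{sec:diff}
\subsection{Normalized Pluriharmonic Polynomials}
We work at one place $v\in\bfa$ and omit it. Global objects are tensor products over $\bfa$. Put $V_r=S_k(\C^r)\otimes S_l(\C^r)$ and $\tau(A,B)=S_k(A)\otimes S_l(B)$, and define
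\[
\rho_r(A,B)=\det(A)^\kappa\tau(A,B),\qquad\rho'_r(A,B)=\det(A)^\kappa\tau(B,A).
\]
For $r\le r'$, the last $r$ coordinates give an inclusion $V_r\subset V_{r'}$. We identify $V_{n_1}\otimes V_{n_2}$ with $\operatorname{Hom}(V_{n_2},V_{n_1})$. Write $T\in M_n(\C)$ in blocks $T_{ij}$ according to $n=n_1+n_2$, and put $P^\circ(T)=\tau(\tp T_{21},T_{12})$.

Conditions (1) and (3) below are those of \cite{Ib99,T1}. Condition (2) fixes the scalar.

\begin{lem}\label{lem:P}
For every $\kappa\ge1$ there is a $V_{n_1}\otimes V_{n_2}$-valued polynomial $P$ on $M_n(\C)$ such that:
\begin{enumerate}
\item $P(\diag(A_1,A_2)\,T\,\tp\!\diag(B_1,B_2))=\tau(B_1,A_1)\,P(T)\,\tp\tau(A_2,B_2)$;
\item $P(T)=P^\circ(T)$ whenever $T_{11}=0$ and $T_{22}=0$;
\item for $X,Y\in M_{n,\kappa}$, the polynomial $P(X\tp Y)$ is killed by $L_{ij}=\sum_\nu\partial^2/\partial X_{i\nu}\partial Y_{j\nu}$ whenever $i$ and $j$ lie in the same block.
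\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathfrak a\subset\C[X,Y]$ be the ideal generated by the entries of the diagonal blocks of $X\tp Y$. Its orthogonal complement for the Fischer inner product is the common kernel of these $L_{ij}$. Both summands are stable under the group in (1) and under $\U(\kappa)$. So the $\mathfrak a$-component of $P^\circ(X\tp Y)$ is $\U(\kappa)$-invariant. By averaging and the first fundamental theorem of invariant theory, it equals $P^1(X\tp Y)$, where the entries of $P^1$ lie in the ideal generated by those of $T_{11}$ and $T_{22}$. Since $P^\circ$ satisfies (1), we may average over unitary $A_i,B_i$ and assume that $P^1$ does too. Take $P=P^\circ-P^1$.
\end{proof}

We fix any such $P$. It is homogeneous of degree $d=|k|+|l|$. For $i\le n_1$ and $j\le n_2$, let $I(i,j)$ consist of the last $i$ indices of the first block and the last $j$ indices of the second. By (1), the restriction of $P$ to matrices supported on $I(i,j)$ has values in $V_i\otimes V_j$. It satisfies Lemma~\ref{lem:P} for the pair $(i,j)$, and we use it in that degree. Exchanging the two blocks exchanges $k$ and $l$.

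\subsection{The Operator on Automorphic Forms}
Put
\[
\fc=\frac1{\sqrt2}\begin{pmatrix}1&\ii\\\ii&1\end{pmatrix},\qquad
\pi^+(U)=\frac12\,\fc\begin{pmatrix}0&U\\0&0\end{pmatrix}\fc^{-1}\in\operatorname{Lie}(\U(n,n))\otimes\C .
\]
Define a left-invariant differential operator by
\[
\DD F(h)=P(\partial_U)F(h\exp\pi^+(U))\big|_{U=0},
\]
where the right side is read as a formal Taylor series. Let $\iota:\U_{n_1}\times\U_{n_2}\to\U_n$ be the diagonal embedding. The pullback of $\DD F$ by $\iota$ is also written $\DD F$.

If $h\in\cK_{n,\infty}$ and $M(h)=(A,B)$, then $\operatorname{Ad}(h)\pi^+(U)=\pi^+(\tp B^{-1}UA^{-1})$. Hence, by (1), $\DD$ takes weight $\det^\kappa$ to weight $\rho'_{n_1}\otimes\rho_{n_2}$. For $\kappa\ge n$ it is a constant multiple of the operator of \cite{T1}. We shall use the identity
\begin{equation}\label{eq:exp}
\exp\pi^+(U)\binom{\bfi}{1}=\binom{\bfi+\frac12U}{1+\frac{\ii}2U}.
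\end{equation}

\begin{lem}\label{lem:comm}
Let $\kappa_v=\mu$ for all $v$, and let $F\in\cM_n(\det^\mu)$. Then $\DD F\in\cM_{n_1}(\rho'_{n_1})\otimes\cM_{n_2}(\rho_{n_2})$, and
\[
(\Phi_i\otimes\Phi_j)(\DD F)(x_1,x_2)=\DD\bigl(\Phi_{I(i,j)}F(\iota(x_1,x_2))\bigr).
\]
\end{lem}
\begin{proof}
By the theory of singular forms, $a_F(T,x)=0$ if $\operatorname{rank}T>\mu$ (\cite[\S5]{Sh94}; see also \cite[\S6]{Sh00}). We claim that $\DD$ acts on the function $e^{\tr(TZ)}$ on $\mathfrak H_n$, for $\operatorname{rank}T\le\mu$, by multiplying it by $P(T)$ and restricting it to $\mathfrak H_{n_1}\times\mathfrak H_{n_2}$.

Both operations are equivariant under the Siegel parabolic subgroups of the two factors. So it suffices to check the claim at $Z=\bfi$. Write $T=X\tp Y$ with $X,Y\in M_{n,\mu}(\C)$, and put $L=\sum_iL_{ii}$. As formal series in $U$,
\[
\det(1+zU)^{-\mu}\exp\tr\bigl(X\tp Y\,U(1+zU)^{-1}\bigr)=e^{-zL}\exp\tr(X\tp Y\,U),
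\]
because both sides are killed by $\partial/\partial z+L$ and they agree at $z=0$. By \eqref{eq:exp}, the left side with $z=\ii/2$ is the series to which $P(\partial_U)$ is applied, apart from the factor $e^{\tr(T\bfi)}$. Applying $P(\partial_U)$ at $U=0$ gives $e^{-zL}P(X\tp Y)=P(T)$. This proves the claim.

Consequently, the Fourier coefficient of $\DD F$ at $(T_1,y_1)$, $(T_2,y_2)$ is
\[
\sum_{T\ge0,\ T_{11}=T_1,\ T_{22}=T_2}a_F(T,\iota(y_1,y_2))\,P(2\pi\ii\,T).
\]
So $\DD F$ is a modular form of fixed level in each variable, and it lies in the tensor product. If a diagonal entry of $T\ge0$ vanishes, then so do its row and its column. This gives the second assertion.
\end{proof}

\section{Hermitian Eisenstein Series}\label{sec:eis}
\subsection{Sections}
Put $\chi_s=\chi|\cdot|_K^s$. Let $\mathcal I_n(s,\chi)$ be the space of smooth functions on $G_{n,0}$ with
\[
\phi(u\,t_{n,0}(A)\,x)=\chi_s(\det A^*)\phi(x)\qquad(u\in\rN_{n,0}).
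\]
A family $\phi_s\in\mathcal I_n(s,\chi)$ is \emph{flat} if its restriction to $\cK_{n,0}$ does not depend on $s$. A \emph{section} is a finite combination of flat families with meromorphic coefficients. It is \emph{regular} at a point if the coefficients can be taken holomorphic there. Several characters $\chi$ may occur in one section, and all constructions are extended additively. For $x\in G_{n,0}$, the formula $\phi_s^{I,x}(h)=\phi_s(\sigma_I(h)x)$ defines a section of degree $|I|$.

With $\delta(g)=\det(C\bfi+D)$, put $\epsilon_s(g)=\prod_{v\in\bfa}|\delta(g_v)|^{\kappa_v-2s}\delta(g_v)^{-\kappa_v}$ and
\[
E_n(s,\phi)(g)=\sum_{\gamma\in\rP_{n,0}\backslash G_n}(\epsilon_s\otimes\phi_s)(\gamma g)\qquad(\operatorname{Re}(s)>n).
\]

\emph{Klingen sections} are defined in the same way from smooth functions $\varphi_s:G_{n,0}\to\cS_r(\rho_r)$ with
\[
\varphi_s(u\,t_{n,r}(A)\sigma_{n,r}(h)x)=\chi_s(\det A^*)R(h)\varphi_s(x)\qquad(u\in\rN_{n,r}).
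\]
Such a function gives a $V_n$-valued function on $G_{n,\A}$ by
\[
\tilde\varphi_s(u\,t_{n,r}(A)\sigma_{n,r}(h)\,x\,y)=\chi_s(\det A^*)\,\rho_n(M(y))^{-1}\varphi_s(x)(h),
\]
where $u,A,h$ are now adelic, $x\in G_{n,0}$ and $y\in\cK_{n,\infty}$. The Klingen--Eisenstein series $[\varphi]_r^n(s)$ is the sum of the left translates of $\tilde\varphi_s$ over $\rP_{n,r}\backslash G_n$. The same definitions apply to $\rho'_r$.

Suppose that the conductor of $\chi$ divides $\fn$. Let $\phi^{\fn}$ be the right $\cK_{n,0}(\fn)$-invariant flat section which is supported on $\rP_{n,0}\cK_{n,0}(\fn)$ and equals $1$ at the identity. For $f\in\cS_r(\rho_r,\fn)$, let $\varphi_f$ be the analogous Klingen section, supported on $\rP_{n,r}\cK_{n,0}(\fn)$ and equal to $f$ at the identity. We write $[f]_r^n=[\varphi_f]_r^n$.

\begin{fact}\label{fact:eis}
\begin{enumerate}
\item Both kinds of series continue meromorphically to $\C$, as families of smooth functions of uniform moderate growth.
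\item The intertwining operator defines an involution $\phi\mapsto\phi'$ on sections with $E_n(s,\phi)=E_n(n-s,\phi')$. It commutes with right translation, replaces $\chi$ by $\chi'$, and preserves regularity at $n/2$.
\item Let $|I|=n-1$, and regard $y>0$ as an archimedean idele. The constant term of $E_n(s,\phi)$ along $\rN_I$, evaluated at $t_I(y)\sigma_I(h)x$, is
\[
|y|_K^s\,E_{n-1}(s,\phi^{I,x})(h)+|y|_K^{n-s}\,E_{n-1}(n-s,(\phi')^{I,x})(h).
\]
\item Let $\kappa_v=\mu\ge n$ for all $v$, and let $\phi$ be flat. Then $E_n(s,\phi)$ is finite at $s=\mu/2$. Its value lies in $\cM_n(\det^\mu)$, except possibly when $K^+=\Q$, $\mu=n+1$ and $\chi|_{\A^\times}=\chi_K^{n+1}$.
\end{enumerate}
\end{fact}
For (1) and (2) see \cite{MW,Tan}. The two terms in (3) come from the two double cosets in $\rP_{n,0}\backslash G_n/\rP_I$ (cf.\ \cite{KR,Tan}), and (2) identifies the second from the first. Assertion (4) is due to Shimura \cite{Sh83}, \cite[17.7]{Sh00}. It is stated there for $\phi^\fn$, and the $\cK_{n,0}$-translates of the $\phi^\fn$ span all flat sections.

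\subsection{Holomorphic Eisenstein Series}
In this subsection $\kappa_v=\mu$ for all $v$, and $s_0=\mu/2$.

\begin{dfn}
Let $\phi$ be regular at $s_0$. If $E_n(s,\phi)$ is finite at $s_0$ and its value $F$ lies in $\cM_n(\det^\mu)$, we call $F$ a \emph{holomorphic Eisenstein series}.
\end{dfn}

By strong approximation, the function $a_F(0,\cdot)$ is left invariant under the finite adelic points of $\rN_{n,0}$ and of $t_{n,0}(\mathrm{SL}_n)$. For $A\in\GL_n(K)$, left translation by $t_{n,0}(A)$ multiplies it by $\prod_v(\det A_v^*)^{-\mu}$. Ray class groups are finite, so it is a finite sum of elements of spaces $\mathcal I_n(s_0,\chi)$. Let $\psi$ be the sum of their flat extensions, so that $\psi_{s_0}=a_F(0,\cdot)$. Put
\[
\phi^{(j)}=\psi\quad(j<\mu),\qquad\phi^{(j)}=\phi\quad(j\ge\mu).
\]

\begin{prop}\label{prop:Phi}
Let $F=E_n(s_0,\phi)$ be a holomorphic Eisenstein series.
\begin{enumerate}
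\item For $|I|=j$ and $x\in G_{n,0}$, the series $E_j(s,(\phi^{(j)})^{I,x})$ is finite at $s_0$, with value $\Phi_IF(x)$.
\item If $\mu>n$, then $\psi_{s_0}=\phi_{s_0}$. If $\mu=n$, then $\psi_{s_0}=\phi_{s_0}+\phi'_{s_0}$.
\end{enumerate}
\end{prop}
\begin{proof}
In degrees $j\le\mu$, Fact~\ref{fact:eis}(4) shows that the value at $s_0$ of the Eisenstein series of a regular section depends only on the value of the section at $s_0$. We use this freely.

Let $|I|=n-1$, and write the constant term in Fact~\ref{fact:eis}(3) as $|y|_K^sA(s)+|y|_K^{n-s}B(s)$. It is finite at $s_0$. The Fourier expansion of $F$ shows that its value there is $|y|_K^{s_0}\Phi_IF(x)$.

Suppose that $\mu\ne n$. The exponents $s_0$ and $n-s_0$ are then distinct. Using two values of $y$, we find that $A$ and $B$ are finite at $s_0$ and that $A(s_0)=\Phi_IF(x)$. Thus $\Phi_IF(x)=E_{n-1}(s_0,\phi^{I,x})$ is again a holomorphic Eisenstein series. We can repeat this step as long as the degree differs from $\mu$. If $\mu>n$ we reach degree $0$, which gives $\psi_{s_0}=\phi_{s_0}$ and (1). If $\mu<n$ we obtain (1) for $j\ge\mu$.

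Suppose that $\mu=n$. Then $A$ and $B$ are finite at $s_0$ by Fact~\ref{fact:eis}(2) and (4). Hence $\Phi_IF(x)=E_{n-1}(s_0,(\phi+\phi')^{I,x})$. This series has weight greater than its degree, so the case already treated gives (1) and (2).

Finally let $j<\mu<n$. Choose $I'\supset I$ with $|I'|=\mu$. Apply the preceding paragraph to $\Phi_{I'}F(x)$, whose constant Fourier coefficient is $\psi_{s_0}^{I',x}$.
\end{proof}

\begin{rem}
Let $\phi$ be a Siegel--Weil section of a totally positive definite hermitian space of dimension $\mu$. The Siegel--Weil formula \cite[Theorem~7.1]{GQT} says that $E_n(s_0,\phi)$ is finite and equals $e_n$ times the theta integral. So holomorphic Eisenstein series exist for all $\mu,n\ge1$, and for these $\psi=e_n\phi$. The proofs below do not use this remark.
\end{rem}

\section{Pullback Formula}\label{sec:pull}
For a $V_{n_1}\otimes V_{n_2}$-valued function $H$ and a cusp form $f$ of degree $n_2$, we write
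\[
(H,f)(g_1)=\int_{G_{n_2}\backslash G_{n_2,\A}}H(g_1,g_2)\overline{f(g_2)}\,dg_2.
\]
For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ let $g^\natural=\left(\begin{smallmatrix}D&C\\B&A\end{smallmatrix}\right)$, and put $f^\dagger(g)=\overline{\chi(\det g)f(g^\natural)}$. This is an anti-unitary map $\cS_r(\rho_r)\to\cS_r(\rho'_r)$. It takes Hecke eigenforms to Hecke eigenforms, and $f^{\dagger\dagger}=f$.

\subsection{Double Coset Decomposition}
Put $\xi_r=\left(\begin{smallmatrix}1_n&0\\\Sigma_r&1_n\end{smallmatrix}\right)$, where $\Sigma_r=\left(\begin{smallmatrix}0&J\\\tp J&0\end{smallmatrix}\right)$ and $J=\left(\begin{smallmatrix}0&0\\0&1_r\end{smallmatrix}\right)\in M_{n_1,n_2}$.

\begin{fact}[{\cite{Ga}, \cite[\S5.1]{T1}}]\label{fact:coset}
The elements $\xi_r\iota(\gamma_1,\gamma_2)$, with $0\le r\le\min(n_1,n_2)$, $\gamma_1\in\rP_{n_1,r}\backslash G_{n_1}$ and $\gamma_2\in t_{n_2,r}(\GL_{n_2-r}(K))\rN_{n_2,r}\backslash G_{n_2}$, form a set of representatives of $\rP_{n,0}\backslash G_n$.
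\end{fact}

Let $\Psi_s=\DD\epsilon_s\otimes\phi_s$. A matrix computation shows that, for adelic $p_i=u_it_{n_i,r}(A_i)$ with $u_i\in\rN_{n_i,r}$, and for $h\in G_{r,\A}$,
\begin{equation}\label{eq:stab}
\Psi_s\bigl(\xi_r\,\iota(p_1\sigma_{n_1,r}(h),\,p_2\sigma_{n_2,r}(h^\natural))\,g\bigr)
=\chi_s(\det A_1^*\det A_2^*)\,\chi(\det h)^{-1}\,\Psi_s(\xi_rg).
\end{equation}

\begin{lem}\label{lem:unfold}
Let $n_1,n_2\ge0$ be arbitrary, and let $f$ be a cusp form of degree $n_2$. If $n_1<n_2$, then $(\DD E_n(s,\phi),f)=0$. If $n_1\ge n_2=r$ and $\operatorname{Re}(s)$ is large, then
\[
(\DD E_n(s,\phi),f)(g_1)=\sum_{\gamma\in\rP_{n_1,r}\backslash G_{n_1}}W(\gamma g_1),\qquad
W(g_1)=\int_{G_{r,\A}}\Psi_s(\xi_r\iota(g_1,g))\overline{f(g)}\,dg.
\]
\end{lem}
\begin{proof}
For large $\operatorname{Re}(s)$ we unfold by Fact~\ref{fact:coset}. If $r<n_2$, then $\Psi_s(\xi_r\iota(g_1,\cdot))$ is left invariant under the adelic points of $\rN_{n_2,r}$ by \eqref{eq:stab}. Its contribution therefore vanishes by cuspidality. The vanishing for $n_1<n_2$ extends to all $s$ by Fact~\ref{fact:eis}(1).
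\end{proof}

\subsection{Local Computations}
In this subsection $n_1\ge n_2=r\ge1$. Put $\phi^\theta_s(x)=\phi^\fn_s(x\theta^{-1})$, where $\theta_v=\xi_r$ for $v\mid\fn$ and $\theta_v=1$ otherwise.

\subsubsection{Good Non-archimedean Factors}
Let $v\nmid\fn$, and let $f$ be a Hecke eigenform. The function $g\mapsto\phi^\theta_{s,v}(\xi_r\iota(1,g))$ does not depend on $n_1$. The unramified doubling computation (\cite[Theorem~19.8]{Sh00}, \cite[\S5.3.1]{T1}) gives
\begin{equation}\label{eq:good}
\int_{G_{r,v}}\phi^\theta_{s,v}(\xi_r\iota(1,g))\overline{f(hg)}\,dg=D_v(s,f;\chi)\overline{f(h)}.
\end{equation}

\subsubsection{Bad Non-archimedean Factors}
The following computation is that of \cite[\S3.1]{T4}. We give it to show that no condition on $v$ or on the ramification of $\chi$ is needed.

\begin{lem}\label{lem:bad}
Let $v\mid\fn$. If $\phi^\theta_{s,v}(\xi_r\iota(x,g))\ne0$, then $x\in\rP_{n_1,r}\cK_{n_1,v}(\fn)$. The function $g\mapsto\phi^\theta_{s,v}(\xi_r\iota(1,g))$ is the characteristic function of $\cK_{r,v}(\fn)$.
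\end{lem}
\begin{proof}
An element with lower blocks $(\mathbf C,\mathbf D)$ lies in the support of $\phi^\theta_{s,v}$ if and only if $\mathbf D$ is invertible and $\Sigma=\mathbf D^{-1}\mathbf C$ is congruent to $\Sigma_r$ modulo $\fn$.

Let $(c,d)$ be the first $n_1-r$ rows of the lower blocks of $x$. For $\xi_r\iota(x,g)$, the corresponding rows of $\mathbf C=\mathbf D\Sigma$ read $c=d\,\Sigma_{11}$ and $0=d\,\Sigma_{12}$. Since $\Sigma_{11}\equiv0$ and $\Sigma_{12}\equiv\binom0{1_r}$, we get $(c,d)=d'(c_0,1_{n_1-r},d_0)$ with $c_0,d_0\equiv0$. The matrix $d'$ is invertible because $(c,d)$ has full rank. The isotropic rows $(c_0,1,d_0)$ extend to an element $y\in\cK_{n_1,v}(\fn)$ of the unipotent radical opposite to $\rN_{n_1,r}$. Then $xy^{-1}\in\rP_{n_1,r}$.

For $x=1$ we may assume $n_1=r$. If $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, then
\begin{equation}\label{eq:CD}
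\mathbf C=\begin{pmatrix}0&A\\1&C\end{pmatrix},\qquad\mathbf D=\begin{pmatrix}1&B\\0&D\end{pmatrix}.
\end{equation}
So $\Sigma=\left(\begin{smallmatrix}-BD^{-1}&A-BD^{-1}C\\D^{-1}&D^{-1}C\end{smallmatrix}\right)$, and $\Sigma\equiv\Sigma_r$ if and only if $g\equiv1$. In that case $\xi_r\iota(1,g)\xi_r^{-1}\in\cK_{n,v}(\fn)$, so the value is $1$.
\end{proof}

\subsubsection{Archimedean Factors}
We fix $v\in\bfa$ and omit it. Matrices of size $2r$ are written in $r\times r$ blocks.

\begin{lem}\label{lem:compact}
Let $p$ be a linear combination of the entries of $P^\circ$ on $M_{2r}(\C)$. For $\operatorname{Re}(a)\ge2r$ and $W\in M_{2r}(\C)$ of operator norm less than $1$,
\[
\int_{\U(2r)}\det(1-Wu^*)^{-a}\,p(u)\,|\det u_{21}|^{2a-4r}du=C(a)\,p(W),
\]
where
\[
C(a)=\frac{(a-r)_k(a-r)_l}{(r)_k(r)_l}\prod_{i,j=1}^r\frac{2r+1-i-j}{a+1-i-j}.
\]
\end{lem}
\begin{proof}
The measure is invariant under scalar multiplication of $u$. So only the Taylor term of degree $d$ of $\det(1-Wu^*)^{-a}$ contributes, and this term is polynomial in $a$. Both sides therefore have polynomial growth on $\operatorname{Re}(a)\ge2r$. By Carlson's theorem we may assume that $a=2r+m$ with an integer $m\ge0$.

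On $\U(2r)$ we have $\overline{\det u_{21}}=(-1)^r\det u_{12}/\det u$, and the Haar measure is a multiple of $\det(u)^{-2r}\bigwedge du_{ij}$. Thus the integral is a constant multiple of
\[
\int_{\U(2r)}\det(u-W)^{-a}q(u)\bigwedge du_{ij},\qquad q(u)=p(u)(\det u_{12}\det u_{21})^m.
\]
The cycles $\U(2r)+tW$, $0\le t\le1$, avoid the set $\det(u-W)=0$. By Cauchy's theorem we may replace the integrand by $\det(u)^{-a}q(u+W)$. So the integral is a polynomial in $W_{12}$ and $W_{21}$ alone. Its formation commutes with left and right multiplication by $\U(r)\times\U(r)$. Under this group $\C[W_{12},W_{21}]$ is multiplicity free, and the entries of $P^\circ$ span one irreducible constituent. Hence the integral is $C(a)p(W)$ for some scalar $C(a)$.

For $x\in\U(a)$, let $x'$ be its upper left block of size $2r$. The Cauchy--Szeg\H{o} formula for $\U(a)$ \cite{Hua} gives, for $0<t<1$,
\[
\int_{\U(a)}\det(1-tx'u^*)^{-a}\,\overline{p(x')}\,dx=t^d\,\overline{p(u)}.
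\]
Take $W=tx'$ and integrate against $\overline{p(x')}$. We obtain
\begin{equation}\label{eq:norms}
C(a)\int_{\U(a)}|p(x')|^2dx=\int_{\U(2r)}|p(u)|^2|\det u_{21}|^{2m}du.
\end{equation}

Let $\Delta_k$ be the product over $i$ of the $(k_i-k_{i+1})$-th power of the $i$-th leading principal minor, and choose $p(u)=\Delta_k(u_{21})\Delta_l(u_{12})$. For $N\ge2r$, let $d_N(k,l)$ be the dimension of the representation of $\U(N)$ with highest weight $(k_1,\dots,k_r,0,\dots,0,-l_r,\dots,-l_1)$. The function $\Delta_k(x'_{21})\overline{\Delta_l(x'_{12})}$ on $\U(N)$ is a matrix coefficient of this representation between two extremal unit vectors. By Schur orthogonality, \eqref{eq:norms} becomes
\[
C(a)=d_a(k,l)/d_{2r}(k+(m^r),l).
\]
Weyl's dimension formula reads
\[
d_N(k,l)=\dim V_r\cdot\frac{(N-r)_k(N-r)_l}{(r)_k(r)_l}\prod_{i,j=1}^r\frac{N+k_i+l_j+1-i-j}{N+1-i-j}.
\]
The factors $a+k_i+l_j+1-i-j$ cancel in the quotient, and the stated value follows.
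\end{proof}

\begin{prop}\label{prop:arch}
Let $f(g)=\rho_r(M(g))^{-1}F(g\langle\bfi\rangle)$ be bounded on $\U(r,r)$, with $F$ holomorphic. For $\operatorname{Re}(s)\ge2r$,
\[
\int_{\U(r,r)}\DD\epsilon_s(\xi_r\iota(1,g))\overline{f(g)}\,dg=c_{r,v}(s)\overline{f(1)}\in V_r\subset V_{n_1}.
\]
\end{prop}
\begin{proof}
Put $a=s+\kappa/2$ and $Q(T)=P(\partial_U)\det(1-TU)^{-a}|_{U=0}$. The operators $\pi^+(U)$ kill $\bar\delta$. So \eqref{eq:exp} gives, for $h$ with lower blocks $(\mathbf C,\mathbf D)$,
\[
\DD\epsilon_s(h)=(-2)^{-d}\epsilon_s(h)\,Q(\Delta(h)),\qquad\Delta(h)=(\mathbf C\bfi+\mathbf D)^{-1}(\mathbf C+\mathbf D\bfi).
\]
Let $h=\xi_r\iota(1,g)$ and $\fc^{-1}g\fc=\left(\begin{smallmatrix}\alpha&\beta\\\beta'&\alpha'\end{smallmatrix}\right)$. If $n_1=r$, then \eqref{eq:CD} yields
\[
\mathbf C\bfi+\mathbf D=\sqrt2\,\fc\begin{pmatrix}1&\beta\\0&\alpha'\end{pmatrix},\qquad
\mathbf C+\mathbf D\bfi=\sqrt2\,\fc\begin{pmatrix}0&\alpha\\1&\beta'\end{pmatrix}.
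\]
For $n_1>r$, the matrices $\mathbf C$ and $\mathbf D$ acquire a further diagonal block $0$ and $1$ respectively. In all cases $\delta(h)=2^r\det\alpha'$ and
\[
\Delta(h)=\diag(\ii\,1_{n_1-r},u),\qquad
u=\begin{pmatrix}-\beta\alpha'^{-1}&\alpha^{*-1}\\\alpha'^{-1}&\alpha'^{-1}\beta'\end{pmatrix}\in\U(2r).
\]

Put $Z=g\langle\bfi\rangle$ and $\Omega=(1-\ii Z)/2$. Then $(\alpha',\bar\alpha)=(\Omega,\tp\Omega)M(g)$, and $w=-u_{11}=(Z-\bfi)(1-\ii Z)^{-1}$ is the Cayley transform of $Z$. Therefore
\[
f(g)=\det(u_{21})^\kappa\;\tp P^\circ(u)\,\hat F(w),
\]
where $\hat F(w)=\rho_r(\Omega,\tp\Omega)F(Z)$ is holomorphic on the ball $\{w^*w<1\}$ and $\hat F(0)=f(1)$.

Next we transfer the measure. Lebesgue measure on $M_r(\C)$ is $2^{r(r-1)}dX\,dY$, and the Cayley transform has derivative $1/2$ at $\bfi$. So the invariant measure on the ball is $2^{r(r+1)}\det(1-w^*w)^{-2r}dw$. The Haar measure of $\U(2r)$ projects under $u\mapsto u_{11}$ to normalized Lebesgue measure on the ball, whose volume is $\pi^{r^2}/\prod_{i,j}(2r+1-i-j)$ (see \cite{Hua,Ne}). Right translation of $g$ by the maximal compact subgroup replaces $u$ by $\diag(1,y_1)\,u\diag(1,y_2)$ with $y_i\in\U(r)$. This action is transitive on the fibres of $u\mapsto u_{11}$ over the ball. Since $\det(1-w^*w)=|\det u_{21}|^2$, our integral equals
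\[
\frac{(-2)^{-d}\,2^{r(r+1-2s)}\pi^{r^2}}{\prod_{i,j}(2r+1-i-j)}
\int_{\U(2r)}Q\bigl(\diag(\ii\,1_{n_1-r},u)\bigr)P^\circ(u)^*\,\overline{\hat F(-u_{11})}\,|\det u_{21}|^{2a-4r}du.
\]
The integrand is bounded because $f$ is.

Replace $u$ by $zu$ and average over $|z|=1$. The factor $Q$ is a polynomial in $z$ of degree at most $d$. The next two factors form a power series in $\bar z$ which starts in degree $d$. So we may replace $Q$ by $Q(\diag(0,u))$ and $\hat F$ by $f(1)$. This also reduces us to $n_1=r$.

By the complex conjugate of Lemma~\ref{lem:compact} and by Lemma~\ref{lem:P}(2),
\[
\int_{\U(2r)}Q(u)P^\circ(u)^*|\det u_{21}|^{2a-4r}du
=C(a)P(\partial_U)P^\circ(U^*)^*=C(a)P^\circ(\partial_U)\,\tau(\tp U_{12},U_{21}).
\]
For an $r\times r$ matrix variable $X$ we have $\partial_X^{\otimes m}X^{\otimes m}=\sum_{\sigma\in\mathfrak S_m}r^{\mathrm{cyc}(\sigma)}\sigma$, where $\mathrm{cyc}$ counts cycles. For $m=|k|$ this central element acts on $S_k(\C^r)$ by the content product $(r)_k$. The last display is therefore the scalar $C(a)(r)_k(r)_l$, and we obtain \eqref{eq:c}.
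\end{proof}

\subsection{The Cuspidal Part}
Let $0\le r\le n_2\le n_1$, $x_i\in G_{n_i,0}$ and $f\in\cS_r(\rho_r)$. For large $\operatorname{Re}(s)$ put
\[
\zeta(s,\phi,f;x_1,x_2)=\int_{G_{r,0}}\phi_s\bigl(\xi_r\,\iota(x_1,\sigma_{n_2,r}(g)x_2)\bigr)\,(R(g)f)^\dagger\,dg\in\cS_r(\rho'_r).
\]

\begin{prop}\label{prop:general}
The family $\varphi_s=c_r(s)\zeta(s,\phi,f;\cdot,x_2)$ continues to a Klingen section, and
\[
\bigl(\DD E_{n_1+r}(s,\phi^{I(n_1,r),\iota(1,x_2)}),f\bigr)=[\varphi]_r^{n_1}(s).
\]
\end{prop}
\begin{proof}
The case $r=0$ is trivial. Restricting $\phi$, we may assume $n_2=r$ and $x_2=1$. Let $W$ be as in Lemma~\ref{lem:unfold}. For adelic $u,A,h$ and $x\in G_{n_1,0}$, formula \eqref{eq:stab} gives
\[
W(u\,t_{n_1,r}(A)\sigma_{n_1,r}(h)x)=\chi_s(\det A^*)\int_{G_{r,\A}}\Psi_s(\xi_r\iota(x,g))\,\overline{\chi(\det h)f(h^\natural g)}\,dg.
\]
Apply Proposition~\ref{prop:arch} at each infinite place. The right side becomes $\chi_s(\det A^*)\varphi_s(x)(h)$. As $W$ has weight $\rho'_{n_1}$, it follows that $W=\tilde\varphi_s$. This proves the formula for large $\operatorname{Re}(s)$. Applied in degrees $(r,r)$, it says that
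\begin{equation}\label{eq:doubling}
c_r(s)\zeta(s,\phi,f;x_1,x_2)=\bigl(\DD E_{2r}(s,\phi^{I(r,r),\iota(x_1,x_2)}),f\bigr).
\end{equation}
Hence $\varphi_s$ is meromorphic, and the formula holds for all $s$.
\end{proof}

\begin{thm}\label{thm:cusp}
Let $n_1\ge n_2=r$, let $\fn$ be divisible by the conductor of $\chi$, and let $S$ be the set of primes dividing $\fn$. For every Hecke eigenform $f\in\cS_r(\rho_r,\fn)$,
\[
\bigl(\DD E_n(s,\phi^\theta),f\bigr)=\frac{c_r(s)\,D_S(s,f;\chi)}{[\cK_{r,0}:\cK_{r,0}(\fn)]}\,[f^\dagger]_r^{n_1}(s)
\]
as meromorphic functions on $\C$, with $c_r(s)$ given by \eqref{eq:c}.
\end{thm}
\begin{proof}
The Klingen section $\zeta(s,\phi^\theta,f;\cdot,1)$ is right $\cK_{n_1,0}(\fn)$-invariant. By Lemma~\ref{lem:bad} it is supported on $\rP_{n_1,r}\cK_{n_1,0}(\fn)$. By that lemma and \eqref{eq:good}, its value at $1$ is $\operatorname{vol}(\cK_{r,0}(\fn))D_S(s,f;\chi)f^\dagger$. Now apply Proposition~\ref{prop:general}.
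\end{proof}

\subsection{The Complete Formula}
From now on $\kappa_v=\mu$ for all $v$, and $s_0=\mu/2$. Define
\begin{equation}\label{eq:Z}
\cZ_r(s,\phi)(x_1,x_2)=c_r(s)\sum_f\zeta(s,\phi,f;x_1,x_2)\otimes f.
\end{equation}
Here $f$ runs over an orthonormal basis of $\cS_r(\rho_r,\mathfrak m)$, for any $\mathfrak m$ such that $\cK_{r,0}(\mathfrak m)$ fixes the kernel of $\zeta$ on the right. The sum does not depend on these choices, and it is empty if $V_r=0$. If $\phi$ has level $\fn$ and $x_i\in\cK_{n_i,0}$, we may take $\mathfrak m=\fn$ and a basis of eigenforms. By \eqref{eq:good}, $\zeta$ is then $D_S(s,f;\chi)$ times the same integral over $\prod_{v\in S}G_{r,v}$.

\begin{thm}\label{thm:main}
Let $\mu\ge1$, and let $F=E_n(s_0,\phi)$ be a holomorphic Eisenstein series. For $0\le r\le n_2$, the function $\cZ_r(s,\phi^{(2r)})$ is finite at $s_0$, and its value lies in the domain of $\Kl\otimes\Kl$. We have
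\[
\DD F=\sum_{r=0}^{n_2}F_r,\qquad F_r=(\Kl\otimes\Kl)\,\cZ_r(s_0,\phi^{(2r)}).
\]
Each $F_r$ is a finite sum of products $[\varphi_1]_r^{n_1}(s_0)\otimes[\varphi_2]_r^{n_2}(s_0)$, whose factors are finite and lie in $\cM_{n_1}^{(r)}(\rho'_{n_1})$ and $\cM_{n_2}^{(r)}(\rho_{n_2})$. If $\mu>n$, then $\phi^{(2r)}$ may be replaced by $\phi$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:comm} and Proposition~\ref{prop:Phi} give
\begin{equation}\label{eq:key}
(\Phi_i\otimes\Phi_j)(\DD F)(x_1,x_2)=\DD E_{i+j}\bigl(s,(\phi^{(i+j)})^{I(i,j),\iota(x_1,x_2)}\bigr)\Big|_{s=s_0},
\end{equation}
and the series on the right is finite at $s_0$. By Fact~\ref{fact:eis}(1), pairing with a cusp form commutes with evaluation at $s_0$.

If $i<j$, the right side of \eqref{eq:key} is orthogonal to cusp forms in the second variable, by Lemma~\ref{lem:unfold}. If $i>j$, the same holds in the first variable. Thus $(\cC_i\otimes\cC_j)\DD F=0$ for $i\ne j$. For $i=j=r$, formula \eqref{eq:doubling} shows that $\cZ_r(s,\phi^{(2r)})$ is finite at $s_0$, with value $(\cC_r\otimes\cC_r)\DD F$. Lemma~\ref{lem:tensor} now gives the decomposition.

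Consider the functionals $H\mapsto(\Phi_rH(x_2),f)$ on $\cM_{n_2}(\rho_{n_2})$, with $f$ cuspidal. They separate the points of $\cM_{n_2}^{(r)}$ and vanish on $\cM_{n_2}^{(j)}$ for $j\ne r$. So the smallest space $\mathcal V_1$ with $F_r\in\mathcal V_1\otimes\cM_{n_2}$ is spanned by the contractions of $\DD F$ with these functionals. By \eqref{eq:key} for $(i,j)=(n_1,r)$ and Proposition~\ref{prop:general}, each contraction is the value at $s_0$ of a Klingen--Eisenstein series which is finite there. Exchanging the blocks gives the same statement for the corresponding space $\mathcal V_2$. Since $F_r\in\mathcal V_1\otimes\mathcal V_2$, it has the stated form.

The last assertion follows from Proposition~\ref{prop:Phi}(2), Fact~\ref{fact:eis}(4) and \eqref{eq:doubling}.
\end{proof}

\begin{cor}\label{cor:one}
Let $\chi$ be unramified at all finite places, and let $\phi=\phi^\fn$ with $\fn=\mathcal O_{K^+}$. Suppose that $F=E_n(s_0,\phi)$ is a non-zero holomorphic Eisenstein series, and that $\chi'=\chi$ if $\mu=n$. Let $\mathcal B_r$ be an orthonormal Hecke eigenbasis of $\cS_r(\rho_r,\mathcal O_{K^+})$. For $f\in\mathcal B_r$ with $r\le n_2$, the function $\Lambda(s,f)=c_r(s)D(s,f;\chi)$ has a finite value $\Lambda(f)$ at $s_0$. If $\Lambda(f)\ne0$, then $[f^\dagger]_r^{n_1}$ and $[f]_r^{n_2}$ are finite at $s_0$ and their values are holomorphic modular forms. Moreover,
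\[
\DD F=\sum_{r=0}^{n_2}\frac{e_n\,e_{2r}}{e_{n_1+r}\,e_{n_2+r}}
\sum_{\substack{f\in\mathcal B_r\\\Lambda(f)\ne0}}\Lambda(f)\;[f^\dagger]_r^{n_1}(s_0)\otimes[f]_r^{n_2}(s_0).
\]
\end{cor}
\begin{proof}
We first show that $\psi=e_n\phi$. For $\mu>n$ this is Proposition~\ref{prop:Phi}(2). Let $\mu\le n$, and choose $I$ with $|I|=\mu$. Apply that proposition to $\Phi_IF(1)=E_\mu(s_0,\phi^{I,1})$. It shows that $\psi_{s_0}^{I,1}$ is the spherical vector for $\chi$ plus $\varepsilon$ times the spherical vector for $\chi'$. By Fact~\ref{fact:eis}(2) we have $\varepsilon\ne0$, and $\varepsilon^2=1$ if $\chi'=\chi$.

If $\mu<n$, the function $\Phi_IF(x)=E_\mu(s_0,\phi^{I,x})$ transforms under $x\mapsto t_I(A)x$ by $\chi_{s_0}(\det A^*)$. Then so does $\psi_{s_0}$, so only $\chi$ occurs in $\psi$, and $\chi'=\chi$. Thus $\psi=(1\pm1)\phi$ whenever $\mu\le n$. Eisenstein series of positive degree are orthogonal to cusp forms, so $\cC_jF=0$ for $j\ge1$ by Proposition~\ref{prop:Phi}(1). As $F\ne0$, Lemma~\ref{lem:inj} gives $\psi\ne0$. Hence $\psi=2\phi$.

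It follows that $\phi^{(j)}=(e_n/e_j)\phi$ for $j\le n$. By \eqref{eq:stab}, \eqref{eq:good} and the Iwasawa decomposition,
\[
\cZ_r(s,\phi)=\sum_{f\in\mathcal B_r}\Lambda(s,f)\,\varphi_{f^\dagger,s}\otimes\varphi_{f,s}.
\]
The $\varphi_f$ are linearly independent, and so are the $\varphi_{f^\dagger}$. Theorem~\ref{thm:main} therefore shows that each $\Lambda(f)$ is finite and that
\[
F_r=\frac{e_n}{e_{2r}}\sum_{\Lambda(f)\ne0}\Lambda(f)\,\Kl(\varphi_{f^\dagger,s_0})\otimes\Kl(\varphi_{f,s_0}).
\]
Contract with $H\mapsto(\Phi_rH(1),f)$ in the second variable. By \eqref{eq:key} and Theorem~\ref{thm:cusp},
\[
\frac{e_n}{e_{2r}}\,\Lambda(f)\Kl(\varphi_{f^\dagger,s_0})=\frac{e_n}{e_{n_1+r}}\Bigl(\Lambda(s,f)\,[f^\dagger]_r^{n_1}(s)\Bigr)\Big|_{s=s_0}.
\]
If $\Lambda(f)\ne0$, then $[f^\dagger]_r^{n_1}$ is thus finite at $s_0$, with value $(e_{n_1+r}/e_{2r})\Kl(\varphi_{f^\dagger,s_0})$.

We have $\Lambda(s,f^\dagger)=\Lambda(s,f)$, because both equal the Petersson product of $\DD E_{2r}(s,\phi^{I(r,r),1})$ with $f^\dagger\otimes f$. Exchanging the blocks therefore gives $[f]_r^{n_2}(s_0)=(e_{n_2+r}/e_{2r})\Kl(\varphi_{f,s_0})$. Substituting both values into $F_r$ proves the formula.
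\end{proof}

\begin{rem}
Theorem~\ref{thm:main} makes no assertion about values of Eisenstein series which are not holomorphic modular forms, such as the nearly holomorphic ones that can occur for $K^+=\Q$ and $\mu=n+1$. For these, Proposition~\ref{prop:general} still gives the pairing with every holomorphic cusp form of weight $\rho_{n_2}$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ACIKY} H.~Atobe, M.~Chida, T.~Ibukiyama, H.~Katsurada and T.~Yamauchi, \emph{Harder's conjecture I}, J. Math. Soc. Japan 75 (2023); arXiv:2109.10551.
\bibitem{Bo} S.~B\"ocherer, \emph{\"Uber die Fourier--Jacobi-Entwicklung Siegelscher Eisensteinreihen I, II}, Math. Z. 183 (1983) and 189 (1985).
\bibitem{BSY} S.~B\"ocherer, T.~Satoh and T.~Yamazaki, \emph{On the pullback of a differential operator and its application to vector valued Eisenstein series}, Comment. Math. Univ. St. Paul. 41 (1992).
\bibitem{EL} E.~Eischen and Z.~Liu, \emph{Archimedean zeta integrals for unitary groups}, J. Reine Angew. Math. (2024).
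\bibitem{GQT} W.~T. Gan, Y.~Qiu and S.~Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014); arXiv:1207.4709.
\bibitem{Ga} P.~B. Garrett, \emph{Pullbacks of Eisenstein series; applications}, in: Automorphic forms of several variables, Progr. Math. 46, Birkh\"auser, 1984.
\bibitem{Hua} L.~K. Hua, \emph{Harmonic analysis of functions of several complex variables in the classical domains}, Amer. Math. Soc., 1963.
\bibitem{Ib99} T.~Ibukiyama, \emph{On differential operators on automorphic forms and invariant pluri-harmonic polynomials}, Comment. Math. Univ. St. Paul. 48 (1999).
\bibitem{Ib22} T.~Ibukiyama, \emph{Differential operators, exact pullback formulas of Eisenstein series, and Laplace transforms}, Forum Math. 34 (2022).
\bibitem{Kl} H.~Klingen, \emph{Zum Darstellungssatz f\"ur Siegelsche Modulformen}, Math. Z. 102 (1967).
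\bibitem{Ko} N.~Kozima, \emph{Garrett's pullback formula for vector valued Siegel modular forms}, J. Number Theory 128 (2008).
\bibitem{KR} S.~S. Kudla and S.~Rallis, \emph{On the Weil--Siegel formula}, J. Reine Angew. Math. 387 (1988).
\bibitem{MW} C.~M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem{Ne} Yu.~A. Neretin, \emph{Hua-type integrals over unitary groups and over projective limits of unitary groups}, Duke Math. J. 114 (2002).
\bibitem{Sh83} G.~Shimura, \emph{On Eisenstein series}, Duke Math. J. 50 (1983).
\bibitem{Sh94} G.~Shimura, \emph{Differential operators, holomorphic projection, and singular forms}, Duke Math. J. 76 (1994).
\bibitem{Sh97} G.~Shimura, \emph{Euler products and Eisenstein series}, CBMS Regional Conf. Ser. Math. 93, Amer. Math. Soc., 1997.
\bibitem{Sh00} G.~Shimura, \emph{Arithmeticity in the theory of automorphic forms}, Math. Surveys Monogr. 82, Amer. Math. Soc., 2000.
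\bibitem{T1} N.~Takeda, \emph{Pullback formula for vector-valued hermitian modular forms on $\U_{n,n}$}, arXiv:2412.06532.
\bibitem{T2} N.~Takeda, \emph{Differential operators on Hermitian modular forms on $\U(n,n)$}, arXiv:2506.18236.
\bibitem{T3} N.~Takeda, \emph{Congruences between Klingen--Eisenstein series and cusp forms on $\U_{n,n}$}, arXiv:2603.08626.
\bibitem{T4} N.~Takeda, \emph{Primitive Fourier coefficients of Hermitian Klingen--Eisenstein series}, arXiv:2610.08370.
\bibitem{Tan} V.~Tan, \emph{Poles of Siegel Eisenstein series on $\U(n,n)$}, Canad. J. Math. 51 (1999).
\bibitem{We} R.~Weissauer, \emph{Stabile Modulformen und Eisensteinreihen}, Lecture Notes in Math. 1219, Springer, 1986.
\end{thebibliography}
\end{document}
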